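\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\m}{{\bf m}}
\newcommand{\dx}{\,dx}
\let\e=\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Sharp threshold in a second-order model]{Sharp threshold and boundary layers in a second-order model for phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Coleman--Mizel energies
\[
F^k_\e(u)=\int_\Omega\Big(\frac{W(u)}{\e}-k\e|\nabla u|^2+\e^3|\nabla^2u|^2\Big)\dx,\qquad\Omega\subset\R^n,
\]
whose $\Gamma$-limit was known for small $k>0$. We compute it, in every dimension, for all $k$ below the optimal threshold. It is the sum of an interfacial energy and a non-positive boundary energy. For superquadratic potentials the threshold is the value of $k$ at which periodic patterns of negative energy appear. In dimension one this proves a conjecture of Cicalese, Spadaro and Zeppieri, and for the classical potential we obtain the $\Gamma$-limit for every $k>0$, the critical value included. Examples show that under quadratic growth the boundary can become unstable before the bulk, and that the threshold can depend on the dimension.
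\end{abstract}

\medskip
\noindent{\small{\bf Keywords}: second-order materials, phase transitions, boundary layers, $\Gamma$-convergence.

\noindent{\it Mathematics Subject Classification:} 49J45, 35B25, 74N20.}

\section{Introduction}

This paper determines the range of parameters in which the second-order energies of Coleman and Mizel (see \cite{CMM}) behave like a sharp interface model. Given a bounded open set $\Omega\subset\R^n$, a double-well potential $W$ vanishing at $\pm1$, and $\e,k>0$, these energies are
\begin{equation}\label{energy}
F^k_\e(u,\Omega)=\int_\Omega\Big(\frac{W(u)}{\e}-k\e|\nabla u|^2+\e^3|\nabla^2u|^2\Big)\dx\quad\text{if }u\in W^{2,2}(\Omega),
\end{equation}
and $+\infty$ elsewhere in $L^1(\Omega)$.

Without a negative term the picture is that of Modica and Mortola \cite{MM,M}: as $\e\to0$ the phases separate and the energy measures the interface. For second-order energies this is due to Hilhorst, Peletier and Sch\"atzle \cite{HPS} when $k<0$, and to Fonseca and Mantegazza \cite{FM} when $k=0$. For large $k$, by contrast, periodic phases are preferred \cite{CMM,MPT}.

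Small positive values of $k$ were treated independently by Cicalese, Spadaro and Zeppieri \cite{CSZ} for $n=1$, and by Chermisi, Dal Maso, Fonseca and Leoni \cite{CDFL} in any dimension. The main theorem of \cite{CSZ} gives the $\Gamma$-limit $\m_k\#(S(u))$ for $k<k_0$, where $\m_k$ is the energy of an optimal profile and $k_0$ is the constant of a nonlinear interpolation inequality. Brazke, G\"otzmann and Kn\"upfer \cite{BGK} and Brusca, Donati and Trifone \cite{BDT} have extended these results to derivatives of any order. All four papers work in a range where interpolation makes the energy non-negative, and their limits contain no boundary term.

The natural obstruction to a sharp interface limit is a different constant, namely
\begin{equation}\label{kn}
k_n:=\inf\bigg\{\frac{\langle W(u)+|\nabla^2u|^2\rangle}{\langle|\nabla u|^2\rangle}:\ u\in W^{2,2}_{\rm loc}(\R^n)\text{ periodic and non-constant}\bigg\}.
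\end{equation}
Here any lattice of periods is allowed, and $\langle\cdot\rangle$ is the mean value. For $n=1$ and the classical potential $W(s)=(s^2-1)^2/4$, it is conjectured in \cite{CSZ} that for all $k<k_1$ there is no microstructure, and that the $\Gamma$-limit is a sharp interface functional plus a constant due to boundary layers. Towards this, \cite{CSZ} establishes compactness for $k<\min\{k_1,1/2\}$, along sequences whose derivative vanishes somewhere.

\medskip

We prove this conjecture, and its analogue in every dimension. We introduce a threshold $k_*$ and show in Theorem \ref{t:main} that for $k<k_*$ sequences with bounded energy are precompact, and the $\Gamma$-limit on $BV(\Omega;\{\pm1\})$ is
\[
\sigma_k\,\Hn(S(u))+\beta_k^+\,\Hn(\partial\Omega\cap\{u=1\})+\beta_k^-\,\Hn(\partial\Omega\cap\{u=-1\}),
\]
with $\sigma_k>0$ and $\beta^\pm_k\le0$. Under a mild condition on $W$ the threshold is optimal: for $k>k_*$ the $\Gamma$-limit is $-\infty$ on all such functions and compactness is lost (Theorem \ref{t:super}). Moreover, by Theorem \ref{t:value},
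\[
k_*=\min\{k_n,\sqrt{a}\,\}\qquad\text{whenever}\quad a=\lim_{|s|\to\infty}\frac{W(s)}{s^2}\in(0,+\infty]\ \text{exists}.
\]
In particular $k_*=k_n$ for all superquadratic potentials.

For $n=1$ and the classical potential we also treat the critical value (Theorem \ref{t:1d}). The limit is $\m_k\#(S(u))+2\beta_k$ for all $k\le k_1$, and the surface tension $\m_k$ is still positive at $k=k_1$. We show that $k_1\ge2/5$, where \cite{CSZ} has $1/8$, and that $\beta_k<0$ for $k>0.384$. Hence $k_0<k_1$, and the boundary term does occur.

Two natural strengthenings are false (Proposition \ref{p:ex}). The conjecture does not extend to all the potentials allowed in \cite{CSZ}, and $k_n$ cannot in general be replaced by $k_1$. On the positive side, $k_n>k_1/\sqrt3$ in every dimension. Also, for small $k$ and non-degenerate wells we prove that $\sigma_k=\m_k$ (Proposition \ref{p:flat}); in \cite{BDT} the cell formula for $n\ge2$ is reduced to one dimension when no term is negative.

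The difficulty is that the energy has no sign, and that \eqref{kn} concerns periodic functions only. We make an arbitrary function periodic by folding its domain, which loses nothing in the constant. We then apply the resulting inequality to the limits of the energy densities, which are signed measures.

Some questions remain open. For the classical potential we do not know whether $k_n=k_1$, that is, whether stripes are optimal. We do not know whether $\sigma_k=\m_k$ up to $k_*$. At $k=k_*$ we compute the $\Gamma$-limit only in the setting of Theorem \ref{t:1d}, and we make no claim about compactness.

\section{Notation and preliminaries}

The set $\Omega$ is bounded, open and of class $C^2$; for $n=1$ it is an interval $I$. We write $x=(x',x_n)$ and use the Euclidean norm on matrices. For $u\in BV(\Omega;\{\pm1\})$, $S(u)$ is the jump set, and the trace on $\partial\Omega$ is again called $u$. We set $\T_T=\R^{n-1}/T\mathbb Z^{n-1}$. For $n=1$, tori and cubes in the variable $x'$ are points of measure one.

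The potential $W\colon\R\to[0,+\infty)$ is continuous, $W(\pm1)=0$, and, as in \cite{CSZ},
\begin{itemize}
\item[(w)] $W(s)\ge c(|s|-1)^2$ for some $c>0$.
\end{itemize}
If $n\ge2$ we always assume in addition the following weak form of a hypothesis of \cite{BDT}. If $n=1$ we assume it only where stated.
\begin{itemize}
\item[(d)] $W(ts)\le C(W(s)+1)$ for all $s\in\R$ and $t\in[0,1]$.
\end{itemize}
We call $W$ superquadratic if $W(s)/s^2\to+\infty$ as $|s|\to\infty$.

Let $G_\e(u,A)$ be the integral \eqref{energy} over $A$ with $-k$ replaced by $1$. Then
\begin{equation}\label{basic}
|F^k_\e|\le(1+k)G_\e,\qquad G_\e(u,A)\ge2\int_A\sqrt{W(u)}\,|\nabla u|\dx,
\end{equation}
and $F^k_\e(u,A)=\e^{n-1}F^k_1(u(\e\,\cdot),A/\e)$. If $k<k'$ and $\theta\in(k/k',1)$, comparing coefficients gives $\delta>0$ such that
\begin{equation}\label{split}
F^k_\e\ge\theta F^{k'}_\e+\delta G_\e.
\end{equation}

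We use two known results. Numbered references to \cite{CSZ} are to the arXiv version.

\begin{proposition}[{\cite[Lemma 3.1]{CSZ}}]\label{p:CSZ}
There is $k_0>0$ such that, for every bounded interval $J$ and $u\in W^{2,2}(J)$,
\[
k_0\int_J(u')^2\dx\le|J|^{-2}\int_JW(u)\dx+|J|^2\int_J(u'')^2\dx.
\]
\end{proposition}

\begin{proposition}[\cite{MM,M,FT}]\label{p:MM}
If $\e_j\to0$ and $\sup_jG_{\e_j}(u_j,\Omega)<+\infty$, then a subsequence of $(u_j)$ converges in $L^1(\Omega)$ to some $u\in BV(\Omega;\{\pm1\})$.
\end{proposition}

For $n=1$ such a sequence is also uniformly bounded, by \eqref{basic} and (w).

Averaging Proposition \ref{p:CSZ} over unit segments parallel to the axes gives $k_n\ge k_0/n$. For $n=1$, reflection shows that
\begin{equation}\label{neu}
F^k_1(u,(a,b))\ge0\qquad\text{if }k\le k_1\text{ and }u'(a)=u'(b)=0.
\end{equation}
Since periodic functions have critical points, $k_1$ is the best constant in \eqref{neu}, which is its definition in \cite{CSZ}.

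We say that $k$ is \emph{stable} if there is $C$ such that
\begin{equation}\label{slab}
F^k_1(v,\T_T\times(0,H))\ge-CT^{n-1}
\end{equation}
for all $T>0$, $H\ge C$ and $v\in W^{2,2}(\T_T\times(0,H))$. No condition is imposed on the two faces of the slab. The stable values form an interval, and we define
\[
k_*:=\sup\{k\ge0:\ k\text{ is stable}\}.
\]
Theorem \ref{t:value} will show that $k_*>0$. For $n=1$, Proposition \ref{p:CSZ} on intervals of length close to one gives $k_*\ge k_0$.

We shall use the following three tools.

\smallskip
\emph{Charts.} Let $\eta\in(0,1)$. Locally and up to a rigid motion, a $C^2$ hypersurface is the graph of a function $g$ with $|\nabla g|\le\eta$. We call $\Psi(y)=(y',y_n+g(y'))$ an $\eta$-chart. Its Jacobian is $1$, and for small $\e$ the chain rule gives
\begin{equation}\label{chart}
|F^k_\e(u\circ\Psi,B)-F^k_\e(u,\Psi(B))|\le C\eta\,G_\e(u,\Psi(B)),
\end{equation}
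with $C=C(n,k)$. Likewise $G_\e(u\circ\Psi,B)$ and $G_\e(u,\Psi(B))$ are comparable.

\smallskip
\emph{Cut-off.} Fix a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $z\in\{\pm1\}$ set
\[
u^t=z+\chi\Big(\frac{x_n-t}{\e}\Big)(u-z),\qquad\widehat W(s)=(s-z)^2+\max_{0\le\tau\le1}W(z+\tau(s-z)).
\]
On a layer $\Lambda$ contained in $\{t<x_n<t+\e\}$ we have
\begin{equation}\label{cut}
G_\e(u^t,\Lambda)\le CG_\e(u,\Lambda)+\frac C\e\int_\Lambda\widehat W(u)\dx.
\end{equation}
The function $\widehat W$ is continuous and vanishes at $z$. Under (d), $\widehat W\le C(1+W)$.

\smallskip
\emph{An identity of Hardy and Littlewood} (see \cite[Theorem 259]{HLP} and \cite[Proposition 2.3]{CSZ}). Let $0<k<2\omega$, $\alpha=\sqrt{2\omega-k}$ and $V(w,p)=\alpha p^2-2\omega wp+\alpha\omega w^2$. Then
\begin{equation}\label{HL}
(w'')^2-k(w')^2+\omega^2w^2=(w''-\alpha w'+\omega w)^2+\frac{d}{dx}V(w,w').
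\end{equation}
For $k=\omega$ we have $V=\sqrt\omega\,(p-\sqrt\omega\,w)^2$. Integrating over $(-\infty,0)$ and reflecting, we get
\begin{equation}\label{half}
\int_0^\infty\big((w'')^2-\omega(w')^2+\omega^2w^2\big)\dx\ge0\qquad\text{for }w\in W^{2,2}(0,\infty).
\end{equation}
Equality holds for a non-zero $w$, obtained by making both squares vanish.

\section{Compactness}

In this section we prove that $F^k_\e$ controls $G_\e$ up to an additive constant when $k<k_*$. We then study the constants that appear in the limit.

\subsection{Folding and compactness}

The next lemma replaces a function by a periodic one. The averaging over shifts in its proof is the device used by Brezis and Li \cite{BL} to open Sobolev maps.

\begin{lemma}[Folding]\label{l:fold}
Let $R\subset\R^m$ be an open rectangle with sides at least $6\e$, and let $R_\e=\{x\in R:\operatorname{dist}(x,\partial R)<3\e\}$. Let $Y$ be a product of $n-m$ intervals or circles. For every $u\in W^{2,2}(R\times Y)$ there is $v\in W^{2,2}_{\rm loc}(\R^m\times Y)$, symmetric about the faces of $R$ and hence periodic in the first $m$ variables, such that
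\begin{equation}\label{fold}
F^k_\e(v,R\times Y)\le F^k_\e(u,R\times Y)+C\,G_\e(u,R_\e\times Y),
\end{equation}
with $C=C(n,k)$. If $u$ equals a constant on a set $R\times Y'$, then $v$ equals that constant on $\R^m\times Y'$.
\end{lemma}

\begin{proof}
By scaling let $\e=1$, and assume $G_1(u,R\times Y)<\infty$. Write $R=\prod(a_i,b_i)$ and $R'=\prod(a_i+2,b_i-2)$. Define
\[
\varphi_i(t)=\begin{cases}a_i+1+(t-a_i)^2/4&\text{on }[a_i,a_i+2],\\ t&\text{on }[a_i+2,b_i-2],\\ b_i-1-(b_i-t)^2/4&\text{on }[b_i-2,b_i],\end{cases}
\]
and extend it by even reflections to a $C^{1,1}$ function on $\R$. Let $\Phi(x)=(\varphi_i(x_i))_i$ and, for $s\in(-1,1)^m$, let $v_s(x,y)=u(\Phi(x)+s,y)$.

Since $|\varphi_i(t)-t|\le1$ on $[a_i,b_i]$, Fubini's theorem gives, for $f\ge0$,
\begin{equation}\label{av}
\int_{(-1,1)^m}\int_Rf(\Phi(x)+s)\dx\,ds\le4^m\int_Rf\dx.
\end{equation}
Approximating $u$ by smooth functions and using \eqref{av}, we see that for a.e.\ $s$ the function $v_s$ is in $W^{2,2}_{\rm loc}$ and the chain rule holds.

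On $R'\times Y$ the function $v_s$ is a translate of $u$, and $R\setminus(R'+s)\subset R_1$ up to a null set. Hence
\[
F^k_1(v_s,R'\times Y)\le F^k_1(u,R\times Y)+(1+k)G_1(u,R_1\times Y).
\]
If $x\in R\setminus R'$, then $\Phi(x)+s\in R_1$. The first and second derivatives of $\Phi$ are bounded, so by \eqref{av} the mean over $s$ of $G_1(v_s,(R\setminus R')\times Y)$ is at most $CG_1(u,R_1\times Y)$. A suitable $s$ gives \eqref{fold}.
\end{proof}

If $Y$ is a torus, or if $m=n$, then $v$ is periodic on $\R^n$. Therefore
\begin{equation}\label{bulk}
F^k_\e(u,R\times Y)\ge-C\,G_\e(u,R_\e\times Y)\qquad\text{for }k\le k_n.
\end{equation}
The lemma also shows that
\begin{equation}\label{order}
k_*\le k_n.
\end{equation}
Indeed, for $k>k_n$ take a periodic function with negative mean energy, restrict it to $(0,T)^n$ and fold it in $x'$. The result has energy at most $-cT^n+CT^{n-1}$ on $\T_{2T}\times(0,T)$, which violates \eqref{slab} for large $T$.

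Now let $\e_j\to0$, $M_j\ge1$ and $G_{\e_j}(u_j,\Omega)\le CM_j$. Along a subsequence,
\begin{equation}\label{meas}
M_j^{-1}F^k_{\e_j}(u_j,\cdot)\overset{*}{\rightharpoonup}\mu,\qquad M_j^{-1}G_{\e_j}(u_j,\cdot)\overset{*}{\rightharpoonup}\lambda
\end{equation}
as measures on $\overline\Omega$, and $|\mu|\le(1+k)\lambda$. Both sequences converge on every set whose relative boundary in $\overline\Omega$ is $\lambda$-null. In a chart for $\partial\Omega$, where $\Omega$ corresponds to $\{y_n>0\}$, we identify functions and measures with their pull-backs.

We consider only cubes and boxes whose faces are $\lambda$-null, apart from a face lying on $\partial\Omega$. A generic translate of a dyadic grid consists of such cubes. Hence an inequality between finite measures that holds on these cubes holds on all Borel sets.

\begin{lemma}\label{l:pos}
Let $k<k_*$. Then $\mu\ge0$ in $\Omega$. If $M_j\to\infty$, then $\mu\ge0$ on $\overline\Omega$.
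\end{lemma}

\begin{proof}
For a cube $Q\Subset\Omega$, \eqref{order} and \eqref{bulk} give $\mu(Q)\ge-C\lambda(\partial Q)=0$.

Let $M_j\to\infty$, and consider a box $B=Q'\times(0,h)$ in an $\eta$-chart for $\partial\Omega$. Fold $u_j$ in $y'$. By \eqref{slab} and scaling, the folded function has energy at least $-C|Q'|$ in $B$ for large $j$. We divide by $M_j$ and use \eqref{fold} and \eqref{chart}. The error in \eqref{fold} disappears in the limit because the lateral faces are $\lambda$-null, so
\[
(\mu+C\eta\lambda)(Q'\times[0,h))\ge0.
\]
Letting $h\to0$ gives $\mu+C\eta\lambda\ge0$ on the part of $\partial\Omega$ in the chart, and therefore on all of $\partial\Omega$. Since $C$ does not depend on $\eta$, the claim follows.
\end{proof}

\begin{proposition}[Compactness]\label{p:cpt}
For $k<k_*$ there are $c,C,\e_0>0$ such that
\begin{equation}\label{coer}
F^k_\e(u,\Omega)\ge c\,G_\e(u,\Omega)-C\qquad\text{for all }\e<\e_0,\ u\in W^{2,2}(\Omega).
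\end{equation}
Consequently, if $\e_j\to0$ and $\sup_jF^k_{\e_j}(u_j,\Omega)<+\infty$, a subsequence of $(u_j)$ converges in $L^1(\Omega)$ to some $u\in BV(\Omega;\{\pm1\})$.
\end{proposition}

\begin{proof}
Fix $k'\in(k,k_*)$ and take $\theta,\delta$ from \eqref{split}. If \eqref{coer} fails with $c=\delta/2$, there are $\e_j\to0$ and $u_j$ with
\[
F^k_{\e_j}(u_j,\Omega)<\tfrac\delta2M_j-j,\qquad M_j:=G_{\e_j}(u_j,\Omega)<\infty.
\]
By \eqref{basic}, $M_j\to\infty$. By \eqref{split}, $\theta F^{k'}_{\e_j}(u_j,\Omega)\le-\delta M_j/2$. The measure $\mu$ associated with $k'$ thus has negative total mass, contradicting Lemma \ref{l:pos}. The last statement follows from Proposition \ref{p:MM}.
\end{proof}

\subsection{Optimal profile problems}

We define
\begin{align*}
\sigma_k&:=\inf\big\{T^{1-n}F^k_1(v,\T_T\times\R):\ v=\pm1\text{ for }\pm x_n\text{ large}\big\},\\
\beta^\pm_k&:=\inf\big\{T^{1-n}F^k_1(v,\T_T\times(0,\infty)):\ v=\pm1\text{ for }x_n\text{ large}\big\}.
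\end{align*}
The infima are over $T>0$ and over $v$ with finite $G_1$-energy. Let $\mathcal A$ be the class of competitors for $\sigma_k$ in dimension one, and let $\m_k$ be the corresponding infimum. This is the constant of \cite{CSZ}.

\begin{proposition}\label{p:const}
If $k<k_*$, then $0<\sigma_k\le\m_k$ and $-\infty<\beta^\pm_k\le0$. If $k\le k_0/n$, then $\beta^\pm_k=0$.
\end{proposition}

\begin{proof}
The upper bounds are obtained with one-dimensional and constant competitors, and $\beta_k^\pm>-\infty$ by \eqref{slab}. A competitor for $\sigma_k$ can be reflected into a periodic function, so its $F_1^{k_n}$-energy is non-negative. Then \eqref{split} and \eqref{basic} give $\sigma_k\ge2\delta\int_{-1}^1\sqrt W$. For the last statement, apply Proposition \ref{p:CSZ} on unit segments in each coordinate direction and add the $n$ inequalities.
\end{proof}

The next result is not needed for the main theorem. It makes the limit explicit for small $k$.

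\begin{proposition}[One-dimensional profiles]\label{p:flat}
Suppose that $W$ is $C^2$ near $\pm1$ and $W''(\pm1)>0$. There is $\bar k=\bar k(W,n)>0$ such that $\sigma_k=\m_k$ for $k\le\bar k$.
\end{proposition}

\begin{proof}
Let $k\le k_0/2$; the constants below depend only on $W$. By Proposition \ref{p:CSZ}, $G_1\le CF^k_1$ on lines and half-lines. For $f\in\mathcal A$ set $X(f)=F^k_1(f,\R)-\m_k\ge0$. Fix $\rho\le1/4$ such that $W''\ge c>0$ within distance $\rho$ of the wells.

\smallskip
\emph{Step 1. There are $\delta,R>0$ such that, if $X(f)\le\delta$, then for some $x_0$ we have $|f(x)\mp1|\le\rho$ whenever $\pm(x-x_0)\ge R$.}

For $\delta\le1$ we have $G_1(f,\R)\le C$. So, given $\tau>0$, there is $R$ such that every interval of length $R/2$ contains a point where $||f|-1|+|f'|\le\tau$. There are then two such points $a<b\le a+R$, with $f(a)$ near $-1$ and $f(b)$ near $1$. Joining $f|_{(a,b)}$ to the wells by cubic polynomials on unit intervals, we get $F^k_1(f,(a,b))\ge\m_k-o(1)$ as $\tau\to0$. Hence $G_1(f,\R\setminus(a,b))\le C(\delta+o(1))$. For small $\tau$ and $\delta$ the claim follows from \eqref{basic}.

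\smallskip
\emph{Step 2. After decreasing $\delta$, if $f,g\in\mathcal A$, $h=f-g$ and
\[
D:=X(f)+X(g)+\int_\R(h')^2\le\delta,
\]
then $\int_\R h^2\le CD$.}

Assume $x_0=0$ for $f$, and $\sqrt{2R\delta}\le1/2$. Then $g(R)-g(-R)\ge1$, so the point $x_0$ of $g$ lies in $(-2R,2R)$. Thus $f$ and $g$ are both within $\rho$ of $\pm1$ for $\pm x\ge3R$.

Let $N\ge\max\{3R,1\}$. Take $\zeta\in C_c^\infty((-2N,2N);[0,1])$ equal to $1$ on $[-N,N]$, with $|\zeta^{(i)}|\le CN^{-i}$ for $i\le3$. The functions $(f+g\pm\zeta h)/2$ belong to $\mathcal A$, so each has energy at least $\m_k$. Subtracting their energies from those of $f$ and $g$, and using the convexity of $W$ near the wells, we find
\[
X(f)+X(g)\ge c\int(1-\zeta^2)h^2+\frac12\int\big((h'')^2-((\zeta h)'')^2\big)-\frac k2\int(h')^2.
\]
Expanding $((\zeta h)'')^2$ and integrating by parts the terms linear in $h''$ gives
\[
\int((\zeta h)'')^2\le\int(h'')^2+C\int(h')^2+CN^{-4}\int_{-2N}^{2N}h^2.
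\]
Therefore $\int_{|x|>2N}h^2\le CD+CN^{-4}\int_{-2N}^{2N}h^2$. By Poincar\'e's inequality, $\int_{-2N}^{2N}h^2\le C\int_{2N}^{3N}h^2+CN^2D$. Fixing $N$ large proves the claim.

\smallskip
\emph{Step 3.} Let $v$ be a competitor for $\sigma_k$. Restrict it to a strip formed by a unit segment in a direction $e_i$, $i<n$, and the $x_n$-axis, with coordinates $(t,x)\in(0,1)\times\R$. We claim that, for almost every strip,
\[
\iint v_t^2\le CE,\qquad E:=\int_0^1X(v(t,\cdot))\,dt+\iint(v_{tt}^2+v_{tx}^2).
\]
If $E\ge\delta/7$, Proposition \ref{p:CSZ} in the variable $t$ gives $\iint v_t^2\le C(\m_0+E)\le CE$. Otherwise choose $t_1\in(0,1/3)$ and $t_2\in(2/3,1)$ with $X(v(t_l,\cdot))\le3E$. Step 2 applies to these two slices with $D\le7E$, and $\iint v_t^2\le C\int h^2+C\iint v_{tt}^2\le CE$.

Averaging over the strips and summing over $i$, we obtain
\[
\int|\nabla'v|^2\le Cn\,P,\qquad P:=\int_{\T_T}X(v(x',\cdot))\,dx'+\int\big(|\nabla^2v|^2-(\partial_n^2v)^2\big).
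\]
Hence $F^k_1(v,\T_T\times\R)-\m_kT^{n-1}=P-k\int|\nabla'v|^2\ge0$ if $Cnk\le1$.
\end{proof}

\section{$\Gamma$-convergence}

We write $\beta_k^z$ for $\beta_k^\pm$ when $z=\pm1$. The following is our main result. For $n=1$ and $k<k_0$ it reduces to \cite[Theorem 4.1]{CSZ}, by Proposition \ref{p:const}.

\begin{theorem}\label{t:main}
For every $k<k_*$, the functionals $F^k_\e(\cdot,\Omega)$ $\Gamma(L^1)$-converge as $\e\to0$ to
\begin{equation}\label{limit}
F^k(u):=\begin{cases}\displaystyle\sigma_k\,\Hn(S(u))+\int_{\partial\Omega}\beta_k^{u(x)}\,d\Hn&\text{if }u\in BV(\Omega;\{\pm1\}),\\[2mm]
+\infty&\text{otherwise in }L^1(\Omega).\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
The lower bound uses De Giorgi's averaging over layers and the blow-up method of \cite{FMu}, as in \cite{CDFL,BDT}, together with Lemma \ref{l:fold}.

\medskip
\textit{Part I: $\Gamma$-liminf.} Let $u_j\to u$ in $L^1(\Omega)$, and assume that $F^k_{\e_j}(u_j,\Omega)$ has a limit smaller than $+\infty$. By Proposition \ref{p:cpt}, $G_{\e_j}(u_j,\Omega)$ is bounded and $u\in BV(\Omega;\{\pm1\})$. Define $\mu,\lambda$ by \eqref{meas} with $M_j=1$. The limit of the energies is $\mu(\overline\Omega)$, and $\mu\ge0$ in $\Omega$ by Lemma \ref{l:pos}. It is enough to prove that
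\begin{equation}\label{goal}
\mu\ge\beta_k^{u}\,\Hn\ \text{ on }\partial\Omega,\qquad\mu\ge\sigma_k\Hn\ \text{ on }S(u).
\end{equation}

We first estimate the cost of a cut-off in a box $D=Q'\times(h/2,h)$, for $z\in\{\pm1\}$. We have $\widehat W(u_j)\to\widehat W(u)$ in $L^1$. For $n\ge2$ this follows from $\widehat W\le C(1+W)$ and $W(u_j)\to0$ in $L^1$; for $n=1$ it follows from the uniform bound on $u_j$. Moreover $\widehat W(u)\le C|u-z|$. Averaging \eqref{cut} over $t\in(h/2,h-\e_j)$, we find $t_j$ such that $w_j:=u_j^{t_j}$ satisfies
\begin{equation}\label{cost}
\limsup_j\big(G_{\e_j}(u_j,D)+G_{\e_j}(w_j,D)\big)\le C\lambda(\overline D)+\frac Ch\int_D|u-z|=:\mathcal E(D,z).
\end{equation}

Now let $B=Q'\times(0,h)$ be a box in an $\eta$-chart for $\partial\Omega$. Fold $w_j$ in $y'$, extend it by $z$ for $y_n\ge h$, and rescale. This gives a competitor for $\beta^z_k$. The lateral faces of $B$ are $\lambda$-null and $w_j=u_j$ in $B\setminus D$. So \eqref{fold}, \eqref{chart} and \eqref{cost} yield
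\[
\beta^z_k|Q'|\le(\mu+C\eta\lambda)(Q'\times[0,h))+C\mathcal E(D,z).
\]
As $h\to0$ we have $\lambda(\overline D)\to0$, and $\frac2h\int_D|u-z|$ tends to $\int_{Q'}|u(y',0)-z|\,dy'$ by the trace theorem. Since $Q'$ is arbitrary, the inequality of measures
\[
\mu+C\eta\lambda\ge(\beta^z_k-C|u-z|)\,dy'
\]
holds on $\{y_n=0\}$. We restrict it to the set where the trace equals $z$, for $z=\pm1$. As $\beta_k^z\le0$ and $dy'\le d\Hn$, we get $\mu+C\eta\lambda\ge\beta^u_k\Hn$ on $\partial\Omega$. Letting $\eta\to0$ proves the first half of \eqref{goal}.

For $\Hn$-a.e.\ point of $S(u)$ we can choose coordinates centred there with the following properties (see \cite[Chapters 2 and 3]{AFP}). As $r\to0$, $u(r\,\cdot)\to\operatorname{sign}x_n$ in $L^1_{\rm loc}$. The measures $r^{1-n}\mu(r\,\cdot)$ and $r^{1-n}\lambda(r\,\cdot)$ converge to multiples of $\Hn$ on $\{x_n=0\}$. The multiple for $\mu$ is its density $\vartheta$ with respect to $\Hn$ on $S(u)$.

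In $Q=(-r,r)^n$, cut $u_j$ off to $\pm1$ in $D^\pm=Q\cap\{\pm x_n>r/2\}$ and fold it in $x'$. We obtain a competitor for $\sigma_k$, and so
\[
\sigma_k(2r)^{n-1}\le\mu(Q)+C\mathcal E(D^+,1)+C\mathcal E(D^-,-1).
\]
The last two terms are $o(r^{n-1})$. Hence $\vartheta\ge\sigma_k$, which completes the proof of \eqref{goal}.

\medskip
\textit{Part II: $\Gamma$-limsup.} This part is valid for every $k>0$. Fix competitors $v,v^\pm$ for $\sigma_k,\beta_k^\pm$, with energies $\bar\sigma,\bar\beta^\pm$ per unit area. It suffices to show that, for $u\in BV(\Omega;\{\pm1\})$,
\begin{equation}\label{ub}
\Gamma\text{-}\limsup_{\e\to0}F^k_\e(u,\Omega)\le\bar\sigma\,\Hn(S(u))+\int_{\partial\Omega}\bar\beta^{u}\,d\Hn.
\end{equation}
The left side is lower semicontinuous in $L^1$. The right side is continuous under strict convergence in $BV$, because the trace is \cite[Theorem 3.88]{AFP}. By the usual approximation \cite[Theorem 3.42 and Remark 3.43]{AFP}, we may assume that $\{u=1\}=A\cap\Omega$, where $A$ is bounded and open, $\Sigma=\partial A$ is smooth, and $\Hn(\Sigma\cap\partial\Omega)=0$.

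Let $d$ be the signed distance from $\Sigma$, positive in $A$. Set $u^0_\e=\gamma(d/\e)$, where $\gamma\colon\R\to[-1,1]$ is smooth and $\gamma(t)=\pm1$ for $\pm t\ge1$. Let $K=(\Sigma\cap\overline\Omega)\cup\partial\Omega$.

Given $\eta>0$, choose finitely many disjoint compact sets $K_i\subset K$ that cover $K$ up to a set of $\Hn$-measure at most $\eta$, each contained in an $\eta$-chart $\Psi_i$ of one of two kinds:
\begin{itemize}
\item the chart lies in $\Omega$ and flattens $\Sigma$, with $A$ above; then we put $v_i=v$;
\item the chart avoids $\Sigma$ and flattens $\partial\Omega$, with $\Omega$ above; then $u=\pm1$ is constant there, and we put $v_i=v^\pm$.
\end{itemize}
Take smooth cut-off functions $\chi_i$ with disjoint compact supports in these charts, equal to $1$ near $K_i$. Define
\[
u_\e=u_\e^0+\sum_i\chi_i\,(v_{i,\e}-u^0_\e),\qquad v_{i,\e}(x)=v_i\big(\Psi_i^{-1}(x)/\e\big).
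\]

Outside a $C\e$-neighbourhood of $\Sigma\cup\partial\Omega$ we have $u_\e=u$. On the support of $\chi_i$ we have $W(u_\e)+v_{i,\e}^2\le C(1+W(v_{i,\e}))$, by (d) and (w), or by boundedness if $n=1$. So in that neighbourhood, for small $\e$, the density of $G_\e(u_\e,\cdot)$ is at most $C/\e$ plus $C$ times the density of $G_\e(v_{i,\e},\cdot)$, the latter only on the support of $\chi_i$. Here $C$ does not depend on $\eta$, since each derivative of $\chi_i$ comes with a factor $\e$.

By periodicity, the energy measures of $v_i(\cdot/\e)$ converge to their mean values per unit area times $dy'$ on $\{y_n=0\}$. Therefore $u_\e\to u$ in $L^1$, and any limit measures \eqref{meas} of $(u_\e)$, with $M_j=1$, satisfy $\lambda\le C\Hn|_K$. Near $K_i$ we have $u_\e=v_{i,\e}$. By \eqref{chart}, the density of $\mu$ on $K_i$ is then at most $\bar\sigma+C\eta$ or $\bar\beta^\pm+C\eta$, according to the kind of chart. Thus $\mu(\overline\Omega)$ exceeds the right side of \eqref{ub} by at most $C\eta$, and we let $\eta\to0$.
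\end{proof}

\section{Phase transitions vs.\ instability}

In this section we identify $k_*$ and describe what happens at and beyond it.

\begin{theorem}\label{t:value}
Let $\underline a$ and $\overline a$ be the lower and upper limits of $W(s)/s^2$ as $|s|\to\infty$. Then
\[
\min\{k_n,\sqrt{\underline a}\,\}\le k_*\le\min\{k_n,\sqrt{\overline a}\,\}.
\]
In particular $k_*>0$, and $k_*=k_n$ if $W$ is superquadratic.
\end{theorem}

\begin{proof}
We already know that $k_*\le k_n$. Let $k>\omega>\sqrt{\overline a}$, so that $W(s)\le\omega^2s^2+C$. Truncating the extremal of \eqref{half}, we find $\psi$ with bounded support such that $\int_0^\infty((\psi'')^2-k(\psi')^2+\omega^2\psi^2)<0$. The energy of $1+t\psi(x_n)$ tends to $-\infty$ as $t\to\infty$, so $k$ is not stable.

For the lower bound let $k<\kappa<\min\{k_n,\sqrt{\underline a}\}$, so that $W(s)\ge\kappa^2s^2-C$. We first claim that, for $w\in W^{2,2}(\T_T\times(0,\infty))$,
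\begin{equation}\label{halfn}
\int\big(|\nabla^2w|^2-\kappa|\nabla w|^2+\kappa^2w^2\big)\dx\ge0.
\end{equation}
A Fourier mode in $x'$ of frequency $\xi$ contributes, with $\tau=|\xi|^2$,
\[
\int_0^\infty\big(|\hat w''|^2-(\kappa-2\tau)|\hat w'|^2+(\tau^2-\kappa\tau+\kappa^2)|\hat w|^2\big)\,dx_n.
\]
This is clearly non-negative if $2\tau\ge\kappa$. If $2\tau<\kappa$, then $\tau^2-\kappa\tau+\kappa^2\ge(\kappa-2\tau)^2$, and \eqref{half} applies. This proves \eqref{halfn}.

Let $N\ge3$ and $H\ge6N$, and let $v$ have finite $G_1$-energy $G$ on $\T_T\times(0,H)$. Choose $t\in(N,2N)$ such that the two layers
\[
\Lambda=\T_T\times\big((t,t+3)\cup(H-t-3,H-t)\big)
\]
satisfy $G_1(v,\Lambda)\le3G/N$. By \eqref{bulk}, $F_1^\kappa(v,\T_T\times(t,H-t))\ge-CG/N$. Applying \eqref{halfn} to $\chi(x_n-t)v$, and using $\kappa^2v^2\le W(v)+C$, we get
\[
F^\kappa_1(v,\T_T\times(0,t))\ge-CNT^{n-1}-CG/N.
\]
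The same bound holds on $\T_T\times(H-t,H)$. By \eqref{split},
\[
F^k_1(v,\T_T\times(0,H))\ge(\delta-C/N)G-CNT^{n-1}.
\]
Fixing $N$ large shows that $k$ is stable.
\end{proof}

\begin{theorem}\label{t:super}
Assume {\rm(d)} and let $k>k_*$. Then $\beta^\pm_k=-\infty$, and the $\Gamma$-limit of $F^k_\e$ is $-\infty$ at every $u\in L^1(\Omega;\{\pm1\})$. Moreover, there are $\e_j\to0$ and $u_j$ such that $F^k_{\e_j}(u_j,\Omega)\to-\infty$ and no subsequence of $(u_j)$ converges in $L^1$.
\end{theorem}

\begin{proof}
Fix $\kappa\in(k_*,k)$. For every $N\ge2$ there are $T>0$, $H\ge N$ and $v$ with $F^\kappa_1(v)<-NT^{n-1}$ on $\T_T\times(0,H)$. Then $G:=G_1(v)\le(1+\kappa)\int|\nabla v|^2$, and so
\[
F^k_1(v)\le-NT^{n-1}-\frac{k-\kappa}{1+\kappa}\,G.
\]
Choose a layer of thickness one carrying $G_1$-energy at most $G/(N-1)$. Cutting $v$ off to $z=\pm1$ across this layer, once from each side, gives two competitors for $\beta^z_k$, one of them after a reflection. By \eqref{cut} and (d), their energies add up to at most $F^k_1(v)+CG/N+CT^{n-1}$. Hence $2\beta^z_k\le C-N$ for all large $N$.

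By \eqref{ub}, the $\Gamma$-limsup is $-\infty$ on $BV(\Omega;\{\pm1\})$. By lower semicontinuity it is $-\infty$ on the closure of this set, which is $L^1(\Omega;\{\pm1\})$. The closure is not compact, so a diagonal argument gives the last statement.
\end{proof}

In dimension one we can also reach the critical value.

\begin{theorem}\label{t:1d}
Let $n=1$ and let $W$ be superquadratic.
\begin{itemize}
\item[(i)] If $k<k_1$, sequences with bounded energy are precompact in $L^1(I)$, and $F^k_\e$ $\Gamma$-converges to \eqref{limit}. For even $W$ the limit is $\m_k\#(S(u))+2\beta_k$ on $BV(I;\{\pm1\})$, where $\beta_k=\beta_k^\pm$.
\item[(ii)] Let $k=k_1$, and assume that $W(s)/(s+1)^2\to\omega^2$ as $s\to-1$, with $2\omega>k_1$. Then $\m_k>0$, $\beta_k^\pm>-\infty$, and the $\Gamma$-limit is again \eqref{limit}.
\item[(iii)] If $k>k_1$, the $\Gamma$-limit is $-\infty$ on $L^1(I;\{\pm1\})$ and $+\infty$ elsewhere.
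\end{itemize}
\end{theorem}

The classical potential satisfies the assumption in (ii), since $\omega=1$ and $k_1\le0.6846$ by \cite[Section 6]{CSZ}.

\begin{proof}
Statement (i) follows from Proposition \ref{p:cpt} and Theorems \ref{t:main} and \ref{t:value}. For the others we use the linear interpolation inequality
\begin{equation}\label{lin}
\e^2\|w'\|_2^2\le\tau\e^4\|w''\|_2^2+C_\tau\|w\|_2^2\qquad(\tau>0,\ \e\le1)
\end{equation}
on a fixed interval.

\smallskip
\emph{Step 1: converging sequences.} Let $k>0$, $u_j\to u$ in $L^1(I)$ and $F^k_{\e_j}(u_j,I)\le C$. By \eqref{lin} and superquadratic growth, $\int_I(W(u_j)+\e_j^4(u_j'')^2)$ is bounded. So $(u_j^2)$ is equi-integrable and $u_j\to u$ in $L^2$. Applying \eqref{lin} to $u_j-\phi$, with $\phi$ smooth, gives
\[
\limsup_j\e_j^2\|u_j'\|_2^2\le C\tau+C_\tau\|u-\phi\|_2^2.
\]
Thus $\e_ju_j'\to0$ in $L^2$. It follows that $\int_IW(u_j)\le C\e_j+k\e_j^2\|u_j'\|_2^2\to0$, and $|u|=1$ a.e.

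If $k>k_1$, some function with vanishing derivative at both endpoints has negative energy. Repeating it many times by reflection and joining one end to a well gives $\beta^\pm_k=-\infty$. Together with \eqref{ub} and lower semicontinuity, this proves (iii). From now on $k=k_1$.

\smallskip
\emph{Step 2: $\beta^\pm_k>-\infty$.} By \eqref{lin} and superquadratic growth, $F^k_1\ge cG_1-C$ on unit intervals. Given a competitor $v$, let $i\ge0$ be the first integer with $F^k_1(v,(i,i+1))\le0$. Then $F^k_1(v,(0,i))\ge0$ and $|v(i)|+|v'(i)|\le C$. Extend $v|_{(i,\infty)}$ to $(i-1,i)$ by a parabola with vertex at $i-1$. This has bounded cost, so \eqref{neu} gives $F^k_1(v,(i,\infty))\ge-C$.

\smallskip
\emph{Step 3: $\m_k>0$.} Let $f\in\mathcal A$, $w=f+1$, and let $\rho>0$ be small. Translate $f$ so that $0$ is the first point where $w^2+(w')^2=\rho^2$. Take $\alpha,V$ as in \eqref{HL} and set $V_0=V(w(0),w'(0))$. On $(-\infty,0)$ we have $W(f)\ge\omega_\rho^2w^2$, with $\omega_\rho\to\omega$ as $\rho\to0$. So \eqref{HL}, with $\omega_\rho$ in place of $\omega$, gives
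\[
F^k_1(f,(-\infty,0))\ge V_0-o(\rho^2),
\]
uniformly in $f$.

Let $\psi$ solve $\psi''-\alpha\psi'+\omega\psi=0$ with the same Cauchy data as $w$ at $0$. The characteristic roots are $\alpha/2\pm i\nu$ with $\nu>0$. Hence $\psi'(-t)=0$ for some $t\in[0,\pi/\nu]$, and $|(\psi,\psi')|$ is comparable to $\rho$ on $[-t,0]$. By \eqref{HL},
\[
F^k_1(\psi-1,(-t,0))=V_0-\alpha\omega\,\psi(-t)^2+o(\rho^2)\le V_0-c\rho^2+o(\rho^2).
\]
The function equal to $\psi-1$ on $(-t,0)$ and to $f$ on $(0,\infty)$ has non-negative energy, by \eqref{neu}. Combining the three inequalities gives $F^k_1(f,\R)\ge c\rho^2-o(\rho^2)$. Fixing $\rho$ small proves the claim.

\smallskip
\emph{Step 4: conclusion.} Take $(u_j)$ as in Step 1. Along a subsequence realizing the lower limit of the energies, $(u_j,\e_ju_j')\to(u,0)$ a.e. Cut $I$ at points $x_1<\dots<x_N$ of convergence. After rescaling, join each piece to the well $u(x_i)$ at each cut by a cubic polynomial, at cost $o(1)$. By \eqref{neu} and the definitions of $\m_k$ and $\beta_k^\pm$,
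\[
\liminf_jF^k_{\e_j}(u_j,I)\ge\m_k\,\#\{i:u(x_i)\ne u(x_{i+1})\}+\beta_k^{u(x_1)}+\beta_k^{u(x_N)}.
\]
By Steps 2 and 3 the number of sign changes is bounded, so $u\in BV(I;\{\pm1\})$. Choosing one point in each interval where $u$ is constant gives the lower bound. The upper bound is \eqref{ub}.
\end{proof}

\section{Estimates on the constants $k_n$}

We first compare different dimensions.

\begin{proposition}\label{p:dim}
For every $n$ we have $\sqrt{\frac{n+2}{3n}}\,k_1\le k_n\le k_1$.
\end{proposition}

\begin{proof}
The upper bound is obtained with functions of one variable. Let $u$ be periodic, and let $\xi$ be a real multiple of one of its periods. Applying the definition of $k_1$ to $t\mapsto u(x+t\xi)$ and averaging over $x$, we get
\[
k_1\langle(\nabla u\cdot\xi)^2\rangle\le\langle W(u)+(\nabla^2u\,\xi\cdot\xi)^2\rangle.
\]
By density this holds for all $\xi\in\R^n$. We average over the sphere $|\xi|=r$ and use $\langle(\Delta u)^2\rangle=\langle|\nabla^2u|^2\rangle$, which gives
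\[
k_1\frac{r^2}n\langle|\nabla u|^2\rangle\le\langle W(u)\rangle+\frac{3r^4}{n(n+2)}\langle|\nabla^2u|^2\rangle.
\]
It remains to choose $r^4=n(n+2)/3$.
\end{proof}

The next examples show that neither the boundary nor the dimension can be ignored. For $M\ge1$ let
\[
W_M(s)=(s-1)^2\quad\text{if }s\ge1,\qquad W_M(s)=M(|s|-1)^2\quad\text{if }s\le1.
\]

\begin{proposition}\label{p:ex}
Let $M$ be large. The following potentials satisfy {\rm(w)} and {\rm(d)}.
\begin{itemize}
\item[(i)] For $W=W_M$ and $n=1$, we have $k_*\le1.35$ and $k_1\ge3.2$.
\item[(ii)] For the superquadratic potential $W=W_M+(|s|-2)_+^4$ and $n\ge2$, we have $k_*=k_n\le\sqrt{10}<3.2\le k_1$.
\end{itemize}
\end{proposition}

\begin{proof}
Conditions (w) and (d) are immediate. In (i), the function $1+t(1-x/2)_+^2$ has energy $t^2(\frac9{10}-\frac23k)$ on $(0,\infty)$, so no $k>1.35$ is stable.

In (ii) we use a hexagonal pattern. Let $\xi_1+\xi_2+\xi_3=0$, with $|\xi_i|=r$ in $\R^2$, and let $\phi=1+\frac23\sum_i\cos(\xi_i\cdot x)$. Then $0\le\phi\le3$, and
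\[
\langle\phi^2\rangle=\tfrac53,\qquad\langle|\nabla\phi|^2\rangle=\tfrac23r^2,\qquad\langle|\nabla^2\phi|^2\rangle=\tfrac23r^4.
\]
The function $1+\phi/3$ takes values in $[1,2]$. Its quotient in \eqref{kn} is $r^2+5/(2r^2)$, whose minimum over $r$ is $\sqrt{10}$.

It remains to prove that $k_1\ge k:=3.2$ for $W_M$; the same bound then holds for the larger potential in (ii). Decomposing a periodic function into monotone pieces, it is enough to show that $F^k_1(u,(a,b))\ge0$ when $u'>0$ in $(a,b)$ and $u'(a)=u'(b)=0$. Choose $x_0\in[a,b]$ such that $u<1$ on $(a,x_0)$ and $u>1$ on $(x_0,b)$.

On $(x_0,b)$ put $w=u-1$ and $p=u'$, and for $\delta>0$ consider
\[
S(w,p)=-2wp+\frac49\,\frac{p^3}{w+\delta p}.
\]
We have $\frac d{dx}S\le S_wp+S_p^2/4+(u'')^2$. With $y=\delta p/(w+\delta p)\in[0,1]$, a direct computation gives
\begin{align*}
\frac{w^2-kp^2-S_wp-S_p^2/4}{p^2}&=2-k+\frac43(1-y)\Big(1-\frac y3\Big)+\frac{4y^2}{9\delta^2}\Big(1-\Big(1-\frac y3\Big)^2\Big)\\
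&\ge\frac{10}3-k-\frac{16}9y+\frac{20}{81\delta^2}y^3.
\end{align*}
Since $k<10/3$, we can fix $\delta$ so small that this is non-negative for all $y\in[0,1]$. Integrating, we obtain
\[
F^k_1(u,(x_0,b))\ge-A\,u'(x_0)^2,\qquad A=\frac4{9\delta}.
\]

On the other interval, $A\,u'(x_0)^2=2A\int_a^{x_0}u'u''\le\int_a^{x_0}(\frac12(u'')^2+2A^2(u')^2)$. So it suffices to prove that
\[
(k+2A^2)\int_a^{x_0}(u')^2\le\int_a^{x_0}\Big(M(|u|-1)^2+\frac12(u'')^2\Big).
\]
Fix $h>0$ small, depending on $A$ but not on $M$. If $x_0-a\le h$, the inequality follows from Poincar\'e's inequality, as $u'(a)=0$. Otherwise divide $(a,x_0)$ into intervals with lengths in $[h/2,h]$, apply Proposition \ref{p:CSZ} to the potential $(|s|-1)^2$, and take $M$ large.
\end{proof}

We end with the classical potential.

\begin{proposition}\label{p:quartic}
Let $n=1$ and $W(s)=(s^2-1)^2/4$. Then $\beta_k<0$ for $k>6/\sqrt{245}$, and
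\[
k_0\le\frac6{\sqrt{245}}<0.384<\frac25\le k_1.
\]
\end{proposition}

\begin{proof}
For $A=18/7$, the function $1-A(1-x/L)_+^2$ has energy
\[
A^2\Big(\frac{4L}{245}-\frac{4k}{3L}+\frac4{L^3}\Big)
\]
on $(0,\infty)$. For $L^4=245$ this is negative when $k>6/\sqrt{245}$. The bound on $k_0$ follows from Proposition \ref{p:const}.

Since $W(s)\ge\frac14(|s|-1)^2$, by scaling it remains to prove \eqref{neu} with $k=4/5$ for the potential $(|s|-1)^2$. Again we may take $u$ monotone. If $u$ does not change sign, an integration by parts gives $2\int(u')^2\le\int((|u|-1)^2+(u'')^2)$. Otherwise we split at the zero of $u$. By symmetry we may then assume $u\ge0$ on $(0,L)$ and $u(0)=u'(L)=0$.

Let $\xi_j=j\pi/(2L)$, with $j\ge1$ odd. Expand $u$ and the constant $1$ in the functions $\sin(\xi_jx)$; the coefficients of $1$ are $2/(L\xi_j)$. Minimizing in each coefficient of $u$ gives
\[
\int_0^L\big((u-1)^2-k(u')^2+(u'')^2\big)\dx\ge\frac2L\sum_j\frac{\xi_j^2-k}{\xi_j^4-k\xi_j^2+1}.
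\]
The denominator equals $(\xi_j^2+\zeta^2)(\xi_j^2+\bar\zeta^2)$, where $\zeta=a+ib$, $2a=\sqrt{2-k}$ and $2b=\sqrt{2+k}$. By partial fractions and the formula $\sum_j(\xi_j^2+\zeta^2)^{-1}=L\tanh(\zeta L)/(2\zeta)$, the right side equals
\[
\frac{(1-k)\,b\sinh(2aL)+(1+k)\,a\sin(2bL)}{2ab\,\big(\cosh(2aL)+\cos(2bL)\big)}.
\]
For $k=4/5$ this has the sign of $\sinh(r\theta)+9r\sin\theta$, where $r=\sqrt{3/7}$ and $\theta=2bL$. That expression is positive for $0<\theta\le\pi$. For $\theta=\pi+y$ with $y>0$, convexity gives
\[
\sinh(r\theta)\ge3.8+2.5y\ge5.9\min\{y,1\}\ge9r|\sin\theta|,
\]
which concludes the proof.
\end{proof}

\end{document}
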